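\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{dsfont,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\newcommand\C{\mathbb C}
\newcommand\CC{\mathcal C}
\newcommand\RR{\mathcal R}
\newcommand\PP{\mathcal P}
\newcommand\un{\mathds 1}
\newcommand\eps{\varepsilon}
\newcommand\FH{\mathrm{FH}}
\newcommand\linf{\ell^\infty(\hat G)}

\begin{document}

\title[Boundaries via invariant means]{Poisson and Furstenberg--Hamana boundaries of Drinfeld doubles via invariant means}
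\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a compact quantum group with weakly amenable quantum dimension function. Habbestad, Hataishi and Neshveyev proved that the Furstenberg--Hamana boundary of the Drinfeld double $D(G)$ is the Poisson boundary of $\hat G$, that is, the universal braided-commutative Yetter--Drinfeld algebra defining the amenable dimension function on $\Rep G$. We give a short proof of this theorem, including the existence of the universal algebra. The proof uses an invariant mean, the resolvent of a fusion matrix and Choi's inequality. It needs no ergodic measures, subfactors or entropy, and no reduction to the countable case.
\end{abstract}

\maketitle

\section*{Introduction}

Furstenberg~\cite{F} discovered that the flag manifold of a semisimple Lie group solves two problems at once: it describes the bounded harmonic functions, and it is the universal topological boundary. Both problems have quantum versions. Poisson boundaries of discrete quantum groups were introduced by Izumi~\cite{I}, and for the duals of $q$-deformations they were identified with quantum flag manifolds in~\cite{I,INT,T2}. On the topological side one uses Hamana's injective envelopes~\cite{Ha}, see~\cite{KKSV}.

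The two theories were joined by Habbestad, Hataishi and Neshveyev. Their main result \cite[Theorem~3.10]{HHN} is an isomorphism
$$
C(\partial_\FH D(G))\cong C(\partial_\Pi\hat G),
$$
valid for every compact quantum group $G$ with weakly amenable quantum dimension function. The algebra on the right is defined as the initial object among the ergodic braided-commutative Yetter--Drinfeld algebras whose dimension function is $U\mapsto\|\Gamma_U\|$, where $\Gamma_U$ is the fusion matrix of $U$.

The difficulty is concentrated in \cite[Theorem~3.7]{HHN}, which says that this initial object exists and consists of harmonic elements. The only proof we know has three layers. For countable $\Irr(G)$ one first obtains an ergodic random walk from~\cite{HY}. One then applies the two main theorems of Neshveyev and Yamashita \cite[Theorems~4.1 and~5.1]{NY2} to its Poisson boundary; the second of these depends on subfactor theory and relative entropy. Finally, the general case is reached by an inductive limit over suitable countable quotients of $G$.

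In this paper we prove both theorems of~\cite{HHN} directly (Theorem~\ref{thm:main}), using none of these three layers and none of the results of~\cite{HHN} or~\cite{NY2}. The main point is that the dimension of $U$ is the minimum in a variational problem, and a positive function $f$ on the fusion graph satisfying $\Gamma_Uf\le\lambda f$ gives an explicit test element showing that this minimum is at most~$\lambda$. The resolvent provides such a function for every $\lambda>\|\Gamma_U\|$. The first order condition in the same variational problem yields a formula for the Poisson kernel, from which universality follows.

The paper is organized as follows. Section~\ref{sec:prelim} lists the standard facts we use. In Section~\ref{sec:harmonic} we state the theorem and construct the boundary by averaging over an invariant mean. Once the averaging projection is available, the verification that its image is a Furstenberg--Hamana boundary is the one in~\cite{HHN}. In Section~\ref{sec:Poisson} we compute the dimension function (Proposition~\ref{prop:dimension}) and prove the universal property. The idea of comparing standard solutions of the conjugate equations by means of Choi's inequality and multiplicative domains is taken from \cite[Section~4]{NY2}. What we believe to be new are the proof of Proposition~\ref{prop:dimension} and the explicit spanning set in Lemma~\ref{lem:kernel}. The separate results of~\cite{HHN} on free unitary quantum groups and on abstract tensor categories are not discussed.

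\section{Preliminaries}\label{sec:prelim}

\subsection{Compact quantum groups and their duals}

Our conventions agree with~\cite{NT,HHN}. Let $G$ be a reduced compact quantum group with Haar state $h$. Fix representatives $U_s$, acting on $H_s$, of the classes $s\in\Irr(G)$. An element $x=(x_s)_s$ of $\prod_sB(H_s)$ defines an operator $x_U=\pi_U(x)$ on $H_U$ for every $U\in\Rep G$, and $wx_U=x_Vw$ for $w\in\Mor(U,V)$. The bounded elements form the algebra $\linf$, with counit $\hat\eps(x)=x_\un$. We identify the central elements with functions on $\Irr(G)$.

Let $\rho$ be the Woronowicz character and $d(U)=\Tr(\rho_U)$ the quantum dimension; we write $d(s)$ for $d(U_s)$. The standard solutions $R_U\in\Mor(\un,\bar U\otimes U)$ and $\bar R_U\in\Mor(\un,U\otimes\bar U)$ of the conjugate equations satisfy
$$
\bar R_U^*(T\otimes1)\bar R_U=\Tr(T\rho_U),\qquad R_U^*(T'\otimes1)R_U=\Tr(T'\rho_{\bar U})
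$$
for $T\in B(H_U)$ and $T'\in B(H_{\bar U})$. Put $N^t_{s,U}=\dim\Mor(U_t,U_s\otimes U)$. For any function $g$ on $\Irr(G)$ we have
\begin{equation}\label{eq:partial}
(\iota\otimes\Tr(\cdot\,\rho_U))(g_{U_s\otimes U})=\sum_tN^t_{s,U}\frac{d(t)}{d(s)}g(t)\,1.
\end{equation}
Indeed, the left hand side is a self-intertwiner of $U_s$, hence a scalar, and the scalar is found by applying $\Tr(\cdot\,\rho_s)$.

\subsection{Yetter--Drinfeld algebras}

All C$^*$-algebras are unital. A \emph{Yetter--Drinfeld algebra} is a C$^*$-algebra $A$ with a left action $\alpha\colon A\to C(G)\otimes A$ of $G$ and a right action $\beta$ of $\hat G$ that are compatible in the following sense. The homomorphisms $\beta_U=(\iota\otimes\pi_U)\beta\colon A\to A\otimes B(H_U)$ satisfy
\begin{equation}\label{eq:YD}
(\beta_U\otimes\iota)\beta_V=\beta_{U\otimes V},\qquad
(\iota\otimes\beta_U)\alpha(a)=U_{31}^*(\alpha\otimes\iota)\beta_U(a)U_{31}.
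\end{equation}
This is the same as an action of $D(G)$. An element $a$ is \emph{regular} if $\alpha(a)=a_{(1)}\otimes a_{(2)}$ lies in the algebraic tensor product of $\C[G]$ and $A$. The algebra is \emph{braided-commutative} if
\begin{equation}\label{eq:bc}
ab=b_{(2)}(S^{-1}(b_{(1)})\rhd a)
\end{equation}
for all regular $a$ and $b$, where $y\rhd a=(\iota\otimes y)\beta(a)$ for $y\in\C[G]$. The map $(h\otimes\iota)\alpha$ is a faithful conditional expectation onto $A^G$. We call $A$ \emph{ergodic} if $A^G=\C1$. In this case $A$ has exactly one $G$-invariant state, and this state is faithful.

\emph{Equivariant} always means equivariant for both actions. A Yetter--Drinfeld algebra $A$ is \emph{$D(G)$-injective} if equivariant ucp maps into $A$ extend, as equivariant ucp maps, along completely isometric equivariant ucp maps. It is a \emph{$D(G)$-boundary} if all equivariant ucp maps from $A$ to Yetter--Drinfeld algebras are completely isometric. An algebra with both properties is a \emph{Furstenberg--Hamana boundary} of $D(G)$.

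For a Yetter--Drinfeld von Neumann algebra $M$, the norm closure $\RR(M)$ of the regular elements is a Yetter--Drinfeld algebra, and it is ultraweakly dense in $M$, see~\cite{V,NY1}. The basic example is $\linf$, with
$$
\alpha(x)_s=(U_s)_{21}^*(1\otimes x_s)(U_s)_{21},\qquad \beta_U(x)_s=x_{U_s\otimes U}.
$$
Its regular elements satisfy~\eqref{eq:bc}. Its $G$-fixed elements form the center $\ell^\infty(\Irr(G))$, and
$$
(h\otimes\iota)\alpha(x)=(\phi_s(x))_s,\qquad\text{where}\quad\phi_s(x)=d(s)^{-1}\Tr(x_s\rho_s^{-1}).
$$

A $G$-invariant state $\omega$ on a Yetter--Drinfeld algebra $A$ defines Izumi's \emph{Poisson integral}
$$
\PP_\omega\colon A\to\linf,\qquad\PP_\omega(a)_U=(\omega\otimes\iota)\beta_U(a).
$$
Applying $\omega$ to the $A$-leg in the two identities~\eqref{eq:YD} shows that this ucp map is equivariant. In particular, it takes values in $\RR(\linf)$. The definition also gives
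\begin{equation}\label{eq:Poisson}
\PP_\omega\psi=\PP_{\omega\psi}\quad\text{for every equivariant ucp map }\psi\text{ into }A,\qquad\PP_{\hat\eps}=\iota.
\end{equation}

The same formula defines normal equivariant ucp maps $P_s=\PP_{\phi_s}$ on $\linf$. Put $p^r_{st}=N^r_{s,U_t}d(r)/(d(s)d(t))$. Decomposing $U_s\otimes U_t$ into irreducibles, we get $\phi_tP_s=\sum_rp^r_{st}\phi_r$. Hence
\begin{equation}\label{eq:convolution}
P_tP_s=\sum_rp^r_{st}P_r,\qquad (P_sF)(t)=\sum_rp^r_{st}F(r)\quad\text{for}\quad F\in\ell^\infty(\Irr(G)).
\end{equation}
The quantum dimension function is \emph{weakly amenable}~\cite{HI} if $\ell^\infty(\Irr(G))$ has an \emph{invariant mean}, that is, a state $m$ with $mP_s=m$ for all $s$. The space of \emph{absolutely harmonic} elements is
$$
H^\infty(\hat G)=\{x\in\linf\mid P_s(x)=x\ \text{for all}\ s\in\Irr(G)\}.
$$

\subsection{Tensor categories and dimension functions}\label{ssec:categories}

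For a Yetter--Drinfeld algebra $A$, put
$$
\CC_A(U,V)=\{T\in A\otimes B(H_U,H_V)\mid V_{31}^*(\alpha\otimes\iota)(T)U_{31}=1\otimes T\},\qquad\CC_A(U)=\CC_A(U,U).
$$
The matrix entries of the elements of the spaces $\CC_A(\un,V)$ span the regular subalgebra of $A$. For $A=\RR(\linf)$, the space $\CC_A(U,V)$ consists of the bounded families of intertwiners $T_s\in\Mor(U_s\otimes U,U_s\otimes V)$.

If $A$ is braided-commutative, these are the morphism spaces of a C$^*$-tensor category $\CC_A$ containing $\Rep G$, with
$$
T\otimes\iota_Y=T\otimes1,\qquad\iota_Y\otimes T=(\beta_Y\otimes\iota)(T),
$$
see \cite[Section~2]{NY1}. (Subobjects are added formally.) Define positive maps $\CC_A(U)\to A^G$ by
$$
\Phi_U(T)=R_U^*(\iota_{\bar U}\otimes T)R_U,\qquad
\Psi_U(T)=\bar R_U^*(T\otimes\iota_{\bar U})\bar R_U=(\iota\otimes\Tr(\cdot\,\rho_U))(T).
$$
The map $\Psi_U$ is faithful. An equivariant ucp map $\Theta\colon A\to B$, applied entrywise, sends $\CC_A(U,V)$ to $\CC_B(U,V)$, and we again write $\Theta$ for this map. It commutes with tensoring by $\iota_Y$ on either side and with composition with intertwiners, hence with $\Phi_U$ and $\Psi_U$.

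Assume in addition that $A$ is ergodic, so that $\CC_A$ has simple unit. We need the following basic facts from dimension theory, see~\cite{LR} or \cite[Sections~2.2 and~2.7]{NT}. The morphism spaces of $\CC_A$ are finite dimensional. The minimum $d^A(U)$ of $\|R\|\|\bar R\|$ over the solutions of the conjugate equations for $U$ in $\CC_A$ is attained, and
\begin{equation}\label{eq:lower}
d^A(U\otimes\bar U)=d^A(U)^2,\qquad d^A(U)\ge\|\Gamma_U\|,
\end{equation}
where $\Gamma_U=(\dim\Mor(U_s,U\otimes U_t))_{s,t}$ acts on $\ell^2(\Irr(G))$. The function $d^A$ is called \emph{amenable} if $d^A(U)=\|\Gamma_U\|$ for all $U$.

The solutions for the pair $(U,\bar U)$ are exactly the pairs $(\iota\otimes T)R_U$, $((T^*)^{-1}\otimes\iota)\bar R_U$ with $T\in\CC_A(U)$ invertible. Therefore
\begin{equation}\label{eq:variational}
d^A(U)^2=\min\{\Phi_U(a)\Psi_U(a^{-1})\mid a\in\CC_A(U)\ \text{positive and invertible}\}.
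\end{equation}
We call a minimizer $a$ \emph{standard} if it is scaled so that $\Phi_U(a)=\Psi_U(a^{-1})=d^A(U)$. In this case
\begin{equation}\label{eq:spherical}
\Phi_U(aTa)=\Psi_U(T)\quad\text{for all}\quad T\in\CC_A(U).
\end{equation}
To see this, take $T$ self-adjoint and differentiate $\Phi_U((a^{-1}+\tau T)^{-1})\Psi_U(a^{-1}+\tau T)$ at its minimum point $\tau=0$.

\section{Absolutely harmonic elements}\label{sec:harmonic}

\subsection{The main theorem}

The following statement combines Theorems~3.7 and~3.10 of~\cite{HHN}. No assumption is made on the cardinality of $\Irr(G)$.

\begin{theorem}\label{thm:main}
Let $G$ be a compact quantum group whose quantum dimension function is weakly amenable. Then the operator system $H^\infty(\hat G)$ has a product making it a Yetter--Drinfeld von Neumann algebra. The algebra $\Pi=\RR(H^\infty(\hat G))$ is ergodic and braided-commutative, and it has the following properties.
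\begin{enumerate}
\item[(1)] For the $G$-invariant state $\phi$ on $\Pi$, the Poisson integral $\PP_\phi$ is completely isometric and extends to a normal complete isometry of $\pi_\phi(\Pi)''$ onto $H^\infty(\hat G)$.
\item[(2)] $\Pi$ is a Furstenberg--Hamana boundary of $D(G)$, and any other one is isomorphic to $\Pi$.
\item[(3)] The dimension function $d^\Pi$ is amenable.
\item[(4)] For every ergodic braided-commutative Yetter--Drinfeld algebra $B$ with amenable $d^B$, there is exactly one equivariant unital $*$-homomorphism $\Pi\to B$.
\end{enumerate}
\end{theorem}

Properties (3) and (4) determine an ergodic braided-commutative algebra up to a unique isomorphism, and they are the definition of $C(\partial_\Pi\hat G)$. Thus the theorem gives
$$
C(\partial_\FH D(G))\cong\Pi\cong C(\partial_\Pi\hat G).
$$

\subsection{Averaging over an invariant mean}

Fix an invariant mean $m$ and write $M=H^\infty(\hat G)$.

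\begin{proposition}\label{prop:projection}
There is an equivariant ucp projection $E\colon\linf\to M$. With the product $x\cdot y=E(xy)$ and the restricted actions, $M$ is a Yetter--Drinfeld von Neumann algebra, and $\RR(M)$ is braided-commutative.
\end{proposition}

\begin{proof}
For a von Neumann algebra $N$, define a ucp map $E_N$ on $N\bar\otimes\linf$ by
$$
\nu(E_N(x))=m(F),\qquad\text{where}\quad F(s)=\nu\big((\iota\otimes P_{\bar s})(x)\big),
$$
for all normal functionals $\nu$. By~\eqref{eq:convolution} and the identity $p^{\bar r}_{\bar st}=p^r_{\bar ts}$, replacing $\nu$ by $\nu(\iota\otimes P_t)$ replaces $F$ by $P_{\bar t}F$. Hence $(\iota\otimes P_t)E_N=E_N$. Since $E_N$ clearly fixes the common fixed points of the maps $\iota\otimes P_s$, it is a projection onto the space of these points. Put $E=E_\C$.

By the Choi--Effros theorem~\cite{CE}, the image of $E_N$ is a C$^*$-algebra with the product $x\cdot y=E_N(xy)$ and the inherited matrix norms. As $M$ is ultraweakly closed, it is a von Neumann algebra by Sakai's theorem. The image of $E_N$ consists of the elements all of whose slices by $N_*$ lie in $M$. Recall that slicing identifies $N\bar\otimes Q$ with $CB(N_*,Q)$ completely isometrically for every von Neumann algebra $Q$ \cite[Chapter~7]{ER}. It therefore gives a unital complete isometry of the image of $E_N$ onto $N\bar\otimes M$, and such a map is a $*$-isomorphism.

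Now let $\gamma\colon\linf\to N\bar\otimes\linf$ be either $\alpha$, or $\beta_U$ with the two legs flipped. Since $\gamma$ is normal and $\gamma P_s=(\iota\otimes P_s)\gamma$, we have $\gamma E=E_N\gamma$. Thus $E$ is equivariant, $\gamma(M)\subset N\bar\otimes M$, and
$$
\gamma(x\cdot y)=E_N(\gamma(x)\gamma(y))=\gamma(x)\cdot\gamma(y)\quad\text{for}\quad x,y\in M.
$$
The remaining axioms of the actions and the identities~\eqref{eq:YD} do not involve the product of $M$, so they are inherited from $\linf$. Braided commutativity follows by applying $E$ to~\eqref{eq:bc}.
\end{proof}

From now on, products and inverses in $\Pi=\RR(M)$ refer to the new product. By equivariance, $E$ maps $\RR(\linf)$ onto $\Pi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
For $x\in M$ we have $\phi_s(x)=\hat\eps P_s(x)=\hat\eps(x)$, so $(h\otimes\iota)\alpha(x)=\hat\eps(x)1$. Therefore $\Pi$ is ergodic, its invariant state is $\phi=\hat\eps|_\Pi$, and $\PP_\phi$ is the inclusion map $\Pi\to\linf$. The normal state $\hat\eps|_M$ is faithful, because each $\phi_s$ is faithful on $B(H_s)$. As $\Pi$ is ultraweakly dense in $M$, the GNS representation identifies $M$ with $\pi_\phi(\Pi)''$. This proves~(1).

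To prove injectivity, let $j\colon B\to C$ and $\psi\colon B\to\Pi$ be equivariant ucp maps, with $j$ completely isometric. Choose a state $\omega_0$ on $C$ with $\omega_0j=\phi\psi$. Then $\omega=(h\otimes\omega_0)\alpha$ is $G$-invariant and still satisfies $\omega j=\phi\psi$. By~\eqref{eq:Poisson} we get $E\PP_\omega j=E\PP_\phi\psi=\psi$, so $E\PP_\omega$ is the required extension.

Next, let $\psi\colon\Pi\to B$ be an equivariant ucp map and $\omega$ any $G$-invariant state on $B$. Then $\omega\psi=\phi$ by ergodicity, so
\begin{equation}\label{eq:left-inverse}
\PP_\omega\psi=\PP_\phi=\iota_\Pi.
\end{equation}
Hence $\psi$ is completely isometric, and $\Pi$ is a $D(G)$-boundary.

Finally, if $B$ is another Furstenberg--Hamana boundary, then injectivity gives equivariant ucp maps $\psi\colon\Pi\to B$ and $\psi'\colon B\to\Pi$. As $\psi'=\PP_{\phi\psi'}$, we have $\psi'\psi=\iota$ by~\eqref{eq:left-inverse}. So $\psi'$ is surjective. It is also completely isometric, hence it is a $*$-isomorphism.
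\end{proof}

\section{Identification with the Poisson boundary}\label{sec:Poisson}

Recall~\cite{C} that the \emph{multiplicative domain} of a ucp map $\Theta$ is the set $D$ of elements $b$ such that $\Theta(b^*b)=\Theta(b)^*\Theta(b)$ and $\Theta(bb^*)=\Theta(b)\Theta(b)^*$. It is a C$^*$-subalgebra on which $\Theta$ is a homomorphism. For finite dimensional $H$, the multiplicative domain of $\Theta\otimes\iota_{B(H)}$ is $D\otimes B(H)$. We will use Choi's inequality together with its equality case, cf.~\cite{C,NY2}.

\begin{lemma}\label{lem:Choi}
If $\Theta$ is a ucp map and $a$ is positive and invertible, then $\Theta(a)^{-1}\le\Theta(a^{-1})$. If equality holds, then $a$ lies in the multiplicative domain of $\Theta$.
\end{lemma}

\begin{proof}
Take a Stinespring dilation $\Theta=v^*\pi(\cdot)v$ and put $z=\pi(a)^{-1/2}v-\pi(a)^{1/2}v\Theta(a)^{-1}$. Then $z^*z=\Theta(a^{-1})-\Theta(a)^{-1}$. If $z=0$, then $\pi(a)v=v\Theta(a)$, whence $\Theta(a^2)=\Theta(a)^2$.
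\end{proof}

\subsection{Amenability of the dimension function}

Part (3) of Theorem~\ref{thm:main} is the case $A=\Pi$, $\Theta=E$ of the next proposition. Its categorical counterpart is contained in \cite[Theorem~6.3]{NY2}. The function $f$ in the proof is the usual Green function, familiar from the description of the spectral radius of a graph by positive superharmonic functions \cite[Section~7]{W}.

\begin{proposition}\label{prop:dimension}
Let $G$ be any compact quantum group and $A$ an ergodic braided-commutative Yetter--Drinfeld algebra. If there is an equivariant ucp map $\Theta\colon\RR(\linf)\to A$, then $d^A$ is amenable.
\end{proposition}

\begin{proof}
By~\eqref{eq:lower} we only have to prove that $d^A(U)\le\|\Gamma_U\|$. Since $\Gamma_{U\otimes\bar U}=\Gamma_U\Gamma_U^*$, we may replace $U$ by $U\otimes\bar U$ and assume that $U\cong\bar U$. The matrix $\Lambda=(N^t_{s,U})_{s,t}$ is then symmetric. It is obtained from $\Gamma_U$ by the permutation $s\mapsto\bar s$, so $\|\Lambda\|=\|\Gamma_U\|$.

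Fix $\lambda>\|\Lambda\|$. In each connected component of the graph with adjacency matrix $\Lambda$ choose a vertex $o$, and on that component put
$$
f=\sum_{n\ge0}\lambda^{-n}\Lambda^n\delta_o.
$$
This defines a strictly positive function $f$ on $\Irr(G)$ with $\Lambda f\le\lambda f$. Let $g(s)=f(s)/d(s)$ and
$$
a_s=g(s)\,g_{U_s\otimes U}^{-1}\in\Mor(U_s\otimes U,U_s\otimes U).
$$
The eigenvalues of $a_s$ are the numbers $g(s)/g(t)$ with $\Lambda_{st}\ne0$. For such $s$ and $t$ we have $f(s)\le\lambda f(t)$ and $d(t)\le d(s)d(U)$, and the same with $s$ and $t$ interchanged. So all the eigenvalues lie between $(\lambda d(U))^{-1}$ and $\lambda d(U)$, and $a=(a_s)_s$ is a positive invertible element of $\CC_{\RR(\linf)}(U)$.

By~\eqref{eq:partial},
$$
\Psi_U(a^{-1})(s)=\sum_tN^t_{s,U}\frac{d(t)g(t)}{d(s)g(s)}=\frac{(\Lambda f)(s)}{f(s)}\le\lambda.
$$
To compute $\Phi_U(a)$, note that $(\iota_{\bar U}\otimes a)_s=(g_{U_s\otimes\bar U}\otimes1)\,g^{-1}_{U_s\otimes\bar U\otimes U}$. Since $1\otimes R_U$ is an intertwiner $U_s\to U_s\otimes\bar U\otimes U$, we have $g^{-1}_{U_s\otimes\bar U\otimes U}(1\otimes R_U)=g(s)^{-1}(1\otimes R_U)$. Using~\eqref{eq:partial} for $\bar U\cong U$, we get
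$$
\Phi_U(a)(s)=g(s)^{-1}(1\otimes R_U^*)(g_{U_s\otimes\bar U}\otimes1)(1\otimes R_U)=\frac{(\Lambda f)(s)}{f(s)}\le\lambda.
$$

Now put $c=\Theta(a)\in\CC_A(U)$. Then $\Phi_U(c)=\Theta(\Phi_U(a))\le\lambda$ and, by Lemma~\ref{lem:Choi},
$$
\Psi_U(c^{-1})\le\Psi_U(\Theta(a^{-1}))=\Theta(\Psi_U(a^{-1}))\le\lambda.
$$
Hence $d^A(U)\le\lambda$ by~\eqref{eq:variational}. It remains to let $\lambda$ decrease to $\|\Gamma_U\|$.
\end{proof}

\begin{remark}
Suppose that $\C$ is $D(G)$-injective. Then the proposition applies to $A=\C$ and gives $d(U)=\|\Gamma_U\|\le\dim H_U\le d(U)$. So $G$ is of Kac type, and it is coamenable by the Kesten-type criterion \cite[Section~2.7]{NT}. A direct proof of this implication was asked for in \cite[Remark~3.13]{HHN}.
\end{remark}

\subsection{Poisson kernels and universality}

Let $A$ be a braided-commutative Yetter--Drinfeld algebra. For $X,V\in\Rep G$, a positive element $a\in\CC_A(X)$ and $w\in\Mor(X,X\otimes V)$, define
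$$
\kappa(a,w)=\big(R_X^*(\iota_{\bar X}\otimes a)\otimes\iota_V\big)(\iota_{\bar X}\otimes wa)R_X\in\CC_A(\un,V).
$$
For standard $a$ these morphisms play the role of the Poisson kernel: pairing with them computes the Poisson integral. This gives an explicit form of the fact, known from~\cite{NY2}, that the standard elements generate the Poisson boundary.

\begin{lemma}\label{lem:kernel}
Let $a^{(s)}\in\CC_\Pi(U_s)$, $s\in\Irr(G)$, be standard. Then, for every $V$, the space $\CC_\Pi(\un,V)$ is spanned by the morphisms $\kappa(a^{(s)},w)$ with $s\in\Irr(G)$ and $w\in\Mor(U_s,U_s\otimes V)$.
\end{lemma}

\begin{proof}
Write $X=U_s$ and $a=a^{(s)}$, and take $T\in\CC_\Pi(\un,V)$. The morphism $Z=(\iota_{\bar X}\otimes a)R_X$ satisfies $(Z\otimes\iota_V)T=Z\otimes T=(\iota_{\bar X\otimes X}\otimes T)Z$. Together with~\eqref{eq:spherical} this gives
\begin{align*}
\kappa(a,w)^*T&=R_X^*(\iota_{\bar X}\otimes aw^*)(Z\otimes\iota_V)T\\
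&=\Phi_X\big(aw^*(\iota_X\otimes T)a\big)=\Psi_X\big(w^*(\iota_X\otimes T)\big).
\end{align*}
This element is a scalar, so it does not change when we apply $\phi=\hat\eps$. Applying $\hat\eps$ entrywise to $\iota_X\otimes T$ gives the component $T_s\in\Mor(U_s,U_s\otimes V)$ of $T\in\linf\otimes H_V$. Therefore
$$
\kappa(a^{(s)},w)^*T=\Tr(w^*T_s\rho_s).
$$
Now $\CC_\Pi(\un,V)$ is a finite dimensional Hilbert space with the scalar product $(T,T')\mapsto T'^*T$. If $T$ is orthogonal to all $\kappa(a^{(s)},w)$, then taking $w=T_s$ we get $T_s=0$ for all $s$, that is, $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Let $\omega$ be the $G$-invariant state on $B$ and $\Theta=\PP_\omega$. Each state $\phi_s\Theta$ is $G$-invariant, hence equal to $\omega$. So $P_s\Theta=\Theta$ by~\eqref{eq:Poisson}, and $\Theta$ is an equivariant ucp map $B\to\Pi$. Let $D\subset B$ be its multiplicative domain. Since $\Theta$ intertwines the $*$-homomorphisms $\beta_U$, we have $\beta_U(D)\subset D\otimes B(H_U)$. We will show that $\Theta|_D$ is an isomorphism onto $\Pi$ and that its inverse is the required map.

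\smallskip
\textit{Step 1. If $b\in\CC_B(U)$ is standard, then $b\in D\otimes B(H_U)$ and $\Theta(b)$ is standard.}
Put $c=\Theta(b)$ and $\delta=d^B(U)=\|\Gamma_U\|=d^\Pi(U)$. Then $\Phi_U(c)=\delta$, and by Lemma~\ref{lem:Choi}
$$
\Psi_U(c^{-1})\le\Psi_U(\Theta(b^{-1}))=\delta.
$$
By~\eqref{eq:variational} this inequality must be an equality, so $c$ is standard. As $\Psi_U$ is faithful, we also get $c^{-1}=\Theta(b^{-1})$. By Lemma~\ref{lem:Choi} again, $b\in D\otimes B(H_U)$.

\smallskip
\textit{Step 2. Existence.}
Choose standard elements $b^{(s)}\in\CC_B(U_s)$. By Step~1 and the $\hat G$-invariance of $D$, all the factors in the definition of $\kappa(b^{(s)},w)$ have entries in $D$. Hence so does $\kappa(b^{(s)},w)$, and
$$
\Theta\big(\kappa(b^{(s)},w)\big)=\kappa\big(\Theta(b^{(s)}),w\big).
$$
By Lemma~\ref{lem:kernel} it follows that
\begin{equation}\label{eq:onto}
\Theta\big(\CC_B(\un,V)\cap(D\otimes H_V)\big)=\CC_\Pi(\un,V)\quad\text{for all}\quad V.
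\end{equation}
Thus the C$^*$-algebra $\Theta(D)$ contains all regular elements of $\Pi$, so it equals $\Pi$. The homomorphism $\Theta|_D$ is injective, since $\phi\Theta=\omega$ is faithful. Put $\eta=(\Theta|_D)^{-1}\colon\Pi\to B$. This map is $\hat G$-equivariant, because $\Theta|_D$ is. By~\eqref{eq:onto} it sends $\CC_\Pi(\un,V)$ into $\CC_B(\un,V)$ for every $V$. This means that it is $G$-equivariant on the regular elements, and hence on $\Pi$.

\smallskip
\textit{Step 3. Uniqueness.}
If $\eta'\colon\Pi\to B$ is an equivariant unital $*$-homomorphism, then $\Theta\eta'=\iota$ by~\eqref{eq:left-inverse}. So $\Theta$ is multiplicative on the C$^*$-algebra $\eta'(\Pi)$. Therefore $\eta'(\Pi)\subset D$ and $\eta'=\eta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Coamenable quantum groups}

For completeness, we recall how the theorem leads to quantum flag manifolds. The deduction is that of \cite[Proposition~3.14]{HHN}, and the corresponding description of the Poisson boundary is due to Tomatsu~\cite{T2}.

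\begin{corollary}
If $G$ is coamenable and $K$ is its largest closed quantum subgroup of Kac type, then $C(\partial_\FH D(G))\cong C(G/K)$.
\end{corollary}

\begin{proof}
Coamenability gives $\|\Gamma_U\|=\dim H_U$ \cite[Section~2.7]{NT}. It also gives a $\hat G$-invariant state on $\linf$~\cite{T1}, whose restriction to the center is an invariant mean. By \cite[Section~3.1]{NY1}, the unital Yetter--Drinfeld subalgebras of $C(G)$ are the algebras $C(G/L)$ for closed quantum subgroups $L$, and $\CC_{C(G/L)}$ is equivalent to $\Rep L$. So $d^{C(G/L)}$ is amenable exactly when $L$ is of Kac type.

By Theorem~\ref{thm:main}(4) and~\eqref{eq:left-inverse}, $\Pi$ embeds into $C(G/K)$, with image $C(G/L)$ for some $L$. By Theorem~\ref{thm:main}(3), $L$ is of Kac type. Hence $L\subset K$, and the image is all of $C(G/K)$.
\end{proof}

\begin{example}
For $q>0$, $q\ne1$, the $q$-deformation $G_q$ of a compact connected semisimple Lie group is coamenable, and its largest quantum subgroup of Kac type is the maximal torus $T$ \cite[Lemma~4.10]{T2}. Hence $\partial_\FH D(G_q)=G_q/T$.
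\end{example}

\end{document}
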